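\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbD}{\mathbb{D}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbT}{\mathbb{T}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
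\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Fundamental groups of quasi-K\"ahler manifolds]{On the Fundamental Groups of Quasi-K\"ahler Manifolds of Small Algebraic Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Zariski open subset of a compact K\"ahler $3$-fold has the fundamental group of a smooth quasi-projective variety. The same holds for uniruled $4$-folds, and in every dimension when the algebraic codimension is at most $3$.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

\section{Introduction}

The fundamental group is one of the basic invariants by which K\"ahler manifolds can be compared with algebraic varieties. A group is called
\begin{enumerate}
\item \emph{K\"ahler} (resp. \emph{projective}) if it is the fundamental group of a compact K\"ahler (resp. projective) manifold,
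\item \emph{quasi-K\"ahler} (resp. \emph{quasi-projective}) if it is the fundamental group of a Zariski open subset of such a manifold.
\end{enumerate}
Voisin \cite{Voi04} found compact K\"ahler manifolds which do not have the homotopy type of any projective manifold, but their fundamental groups are projective. Dimca, Papadima and Suciu \cite{DPS08} raised the question whether a quasi-K\"ahler group has to be quasi-projective.

Much is known about the compact version of this question. For surfaces it follows from Kodaira's classification. It was answered for virtually abelian groups in \cite{BR11}, and for linear groups in \cite{CCE14, Cla18}. Claudon, H\"oring and Lin \cite{CHL19} proved that the fundamental group of a compact K\"ahler $3$-fold, or of a compact K\"ahler manifold of algebraic codimension $1$, is projective. Lin \cite{Lin17} then showed that every compact K\"ahler $3$-fold deforms to a projective one. Compact manifolds of arbitrary dimension are the subject of a recent preprint of Jiang and Li \cite{JL26}, who also work with the algebraic reduction.

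These statements do not control the group of the complement of a divisor, which can be much larger than that of the compactification. In this article we answer the question of Dimca, Papadima and Suciu in dimension $3$, and in the following cases of higher dimension. We write $a(X)$ for the algebraic dimension of $X$.

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold and $U\subseteq X$ a non-empty Zariski open subset. Then $\pi_1(U)$ is quasi-projective in each of the following cases:
\begin{enumerate}
\item $\dim X-a(X)\leq 3$; in particular, whenever $\dim X\leq 3$.
\item $X$ is a uniruled $4$-fold.
\item The base of the MRC fibration of a general fiber of the algebraic reduction of $X$ has dimension at most $2$.
\end{enumerate}
\end{theorem}

We do not try to deform the pair $(X, X\setminus U)$. Instead we shrink $U$ until it is a tower of fiber bundles over a quasi-projective base. Up to a finite group, the fibers contribute two lattices to $\pi_1(U)$. The first comes from a compact complex torus, and the second from the open part of the fibers of the MRC fibration. To find the first lattice we need the abundance theorem for K\"ahler $3$-folds \cite{CHP16, DO24, DO25, GP24}. We then rebuild the group algebraically from an abelian scheme and a bundle of algebraic tori.

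Two difficulties arise. First, the loops that were created by shrinking $U$ must again be loops around algebraic divisors, so that they can be killed afterwards. This is the purpose of Lemma \ref{lem:splitting}. Second, the compact tori must be made algebraic in such a way that the Chern classes of the torus bundle are algebraic too. This is done in Section \ref{sec:classes}.

\begin{remark}\label{rmk:missing}
In dimension $4$, Theorem \ref{thm:main} leaves out exactly one case, namely when $X$ is not uniruled and $a(X)=0$. There one expects $\pi_1(U)$ to be virtually abelian, which would be enough by Lemmas \ref{lem:finite} and \ref{lem:toric}. We do not prove this. We also do not claim that the hypotheses of Theorem \ref{thm:main} can be dropped in higher dimension. The proof of Lemma \ref{lem:linear-algebra} uses in an essential way that the tori involved have dimension at most $3$.
\end{remark}

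\section{Preliminaries}

Manifolds and their covers are connected. A \emph{fibration} is a surjective holomorphic map with connected fibers between compact manifolds. A fibration $X\to B$ is an \emph{algebraic reduction} if $B$ is projective and $\dim B=a(X)$; then all meromorphic functions on $X$ come from $B$. An algebraic reduction exists after a modification of $X$.

A \emph{quasi-K\"ahler manifold} $U$ is a non-empty Zariski open subset of a compact K\"ahler manifold $X$. We regard $X$ as given up to bimeromorphic maps which are the identity on $U$. A \emph{morphism} of quasi-K\"ahler manifolds is a holomorphic map which extends meromorphically to the compactifications. A finite \'etale cover of $U$ is quasi-K\"ahler, since it extends to a finite cover of $X$.

A class in $H^2(V,\mbQ)$, where $V$ is a smooth variety, is \emph{algebraic} if it is a rational combination of classes of algebraic divisors. We will often use that the kernel of the restriction of $H^2$ to a Zariski open subset is spanned by the classes of the removed divisors.

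\begin{definition}
Let $\mbD$ be a disc centered at $0$. An \emph{arc} of $U$ is a holomorphic map $\varphi:\mbD^*\to U$ which extends holomorphically to $\mbD\to X$. An element $\gamma\in\pi_1(U)$ is \emph{peripheral} if it is freely homotopic to the image, under some arc, of a circle around $0$. We say that $U$ is \emph{realizable} if there are a smooth quasi-projective variety $V$ and an isomorphism $\pi_1(U)\to\pi_1(V)$ which sends peripheral elements to peripheral elements.
\end{definition}

Thus $\gamma$ is peripheral if and only if some arc lifts to a map $\tilde\varphi$ from an upper half plane to the universal cover of $U$ with $\tilde\varphi(\tau+1)=\gamma\,\tilde\varphi(\tau)$.

\begin{lemma}\label{lem:peripheral}
Let $U$ be a quasi-K\"ahler manifold.
\begin{enumerate}
\item Positive powers of peripheral elements, and their images under morphisms, are peripheral.
\item If $U'\to U$ is a finite \'etale cover, then $\gamma\in\pi_1(U')$ is peripheral if and only if it is peripheral in $\pi_1(U)$.
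\item If $U^0\subseteq U$ is Zariski open and non-empty, then $\pi_1(U^0)\to\pi_1(U)$ is surjective, and its kernel is normally generated by finitely many peripheral elements. Every peripheral element of $\pi_1(U)$ is the image of one of $\pi_1(U^0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) hold because a lift of $\mbD^*\to X$ to a modification or to a finite cover of $X$ extends over $0$. In (3) the kernel is normally generated by the meridians of the divisors in $U\setminus U^0$.

For the last assertion we may assume that $X\setminus U$ has normal crossings, with equation $z_1\cdots z_k=0$ near $\varphi(0)$. The class of $\varphi$ depends only on the orders $a_i$ of the functions $z_i\circ\varphi$, $i\leq k$. So it is also represented by $(c_1t^{a_1},\ldots,c_kt^{a_k},c_{k+1},\ldots,c_n)$. For general small $c_i$ this is an arc of $U^0$.
\end{proof}

\begin{definition}
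A quasi-K\"ahler manifold is \emph{pure} if its fundamental group is virtually abelian and all peripheral elements have finite order.
\end{definition}

By Lemma \ref{lem:peripheral}, purity passes in both directions along finite \'etale covers, and it passes from $U^0$ to $U$. It is also preserved by products and by removing a Zariski closed subset of codimension at least $2$. If $U$ is pure and $\pi_1(U)$ is torsion free, then $\pi_1(U)\to\pi_1(X)$ is an isomorphism.

The next two theorems collect the known results that we will use.

\begin{theorem}\label{thm:kahler-facts}
Let $f:X\to B$ be a fibration of compact K\"ahler manifolds.
\begin{enumerate}
\item \cite[Theorem 12.1]{Uen75} If $f$ is an algebraic reduction and $L$ is a line bundle on $X$, then $\kappa(F,L|_F)\leq 0$ for a very general fiber $F$.
\item \cite{Cam04a, GHS03} After a modification of $X$, the map $f$ factors into fibrations $X\to Z\to B$ of compact K\"ahler manifolds, where the general fibers of the first are rationally connected and those of the second are not uniruled.
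\item \cite{HP16, CHP16, DO24, DO25, GP24} A non-uniruled compact K\"ahler manifold of dimension at most $3$ is bimeromorphic to a $\mbQ$-factorial terminal K\"ahler variety $Y$ with $K_Y$ semi-ample.
\item \cite{BGL22} If $Y$ is as in (3) and $K_Y\sim_\mbQ0$, then $Y$ has a finite cover $Y'$, \'etale in codimension $1$, of one of the following two kinds. Either $Y'=T\times S$, where $T$ is a torus (possibly a point) and $S$ is a point or a K3 surface, or $Y'$ is a $3$-fold without non-zero reflexive $1$-forms and $2$-forms.
\item \cite{Cam04b} The smooth locus of a K3 surface with Du Val singularities either has finite fundamental group, or has a finite \'etale cover which is the complement of a finite set in a torus.
\item \cite{Cam85} The family of Albanese tori of the general fibers of $f$ is Zariski open in a normal compact space over $B$ of Fujiki's class $\mcC$, and the fiberwise Albanese map extends meromorphically to $X$.
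\item \cite{Fuj82, Cam81} The irreducible components of the Douady space of a compact space of class $\mcC$ are compact and of class $\mcC$. An irreducible compact space of class $\mcC$ is Moishezon if two general points of it are joined by a chain of curves.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hodge-facts}
The following statements hold.
\begin{enumerate}
\item \cite[4.1.1]{Del71} Let $F$ be a smooth fiber of a fibration $X\to B$ of compact K\"ahler manifolds. Then the monodromy invariants in $H^i(F,\mbQ)$ are the image of $H^i(X,\mbQ)$.
\item \cite[4.4.3]{Del71} Over a smooth variety, $H_1$ of the fibers gives an equivalence between abelian schemes and polarizable torsion free integral variations of Hodge structure of type $\{(-1,0),(0,-1)\}$.
\item \cite[XI.3.3]{SGA4}, \cite[I.2.6, Exercise 2]{Ser97} Every smooth variety has a non-empty Zariski open subset $B^0$ with the following properties. It is aspherical, and every extension of $\pi_1(B^0)$ by a finite group has a subgroup of finite index which meets the finite group trivially.
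\end{enumerate}
\end{theorem}

Part (1) is stated in \cite{Del71} for algebraic varieties; it is well known that the proof applies to K\"ahler manifolds. We call a set $B^0$ as in (3) \emph{good}. A \emph{variation} will always mean a variation of Hodge structure of the type in (2), not necessarily polarizable.

\part{Construction of quasi-projective models}

\section{Some results on quasi-projective groups}

In this section we give four ways of producing new quasi-projective groups, and we keep track of the peripheral elements. Throughout the section $V$ is a smooth quasi-projective variety. The first lemma is a form of the usual root construction.

\begin{lemma}\label{lem:kill}
The quotient of $\pi_1(V)$ by the normal closure of finitely many peripheral elements is quasi-projective. Consequently, if a quasi-K\"ahler manifold $U$ has a realizable Zariski open subset, then $\pi_1(U)$ is quasi-projective.
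\end{lemma}

\begin{proof}
Choose a projective compactification of $V$ with simple normal crossing boundary, and arcs representing the given elements. Suppose that the center of one of the arcs lies on at least two boundary components. Blowing up this point lowers the intersection number of that arc with the reduced boundary, and does not raise it for the other arcs. So we may assume that each center lies on at most one component. The normal subgroup is then normally generated by elements $\delta_1^{m_1},\ldots,\delta_s^{m_s}$, where $m_j\geq1$ and the $\delta_j$ are meridians of distinct components.

Add disjoint dense open parts $D_j$ of these components to $V$, to obtain a smooth quasi-projective variety $V^+$. Let $\sigma_j$ be the canonical section of $\mcO(D_j)$. Over $V^+\times(\mbP^1)^s$ consider the variety $R$ of tuples $(y_j,\ell_j)_j$ such that
\[
y_j\in\mcO_j(1),\qquad 0\neq\ell_j\in\mcO(D_j)\otimes\mcO_j(-m_j),\qquad \sigma_j=y_j^{m_j}\ell_j .
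\]
Here $\mcO_j(1)$ comes from the $j$-th factor $\mbP^1$. The variety $R$ is smooth and quasi-projective. Its part over $V$ is $V\times(\mbC^2\setminus0)^s$, which has fundamental group $\pi_1(V)$. The complement consists of the irreducible divisors $\{y_j=0\}$, whose meridians are the $\delta_j^{m_j}$. So $\pi_1(R)$ is the required quotient.

The last assertion follows from Lemma \ref{lem:peripheral}(3).
\end{proof}

The next lemma is a variant of Serre's construction of varieties with a given finite fundamental group.

\begin{lemma}\label{lem:finite}
Let $Q\to\pi_1(V)$ be a surjective homomorphism which is injective on a normal subgroup $Q'$ of finite index. Then it is induced by a morphism $V_1\to V$ of smooth quasi-projective varieties with $\pi_1(V_1)=Q$. Moreover, every element of $Q$ with peripheral image is peripheral.
\end{lemma}

\begin{proof}
Put $\Gamma=Q/Q'$, and let $V'\to V$ be the cover with group $Q'$. Let $P\subseteq\mbC[\Gamma]^{\oplus2}$ be the open set on which $\Gamma$ acts freely. Its complement has codimension at least $2$, so $P$ is simply connected. The group $Q$ acts freely on $\tilde V\times P$, where $\tilde V$ is the universal cover, and the quotient is $V_1=(V'\times P)/\Gamma$.

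Let $q\in Q$ have peripheral image, with lifted arc $\tilde\varphi$, and let $m$ be the order of $q$ in $\Gamma$. Write a point of $P$ as $\sum_{k=0}^{m-1}p_k$ with $qp_k=e^{2\pi ik/m}p_k$, and put $p(\tau)=\sum_k e^{2\pi ik\tau/m}p_k$. This is a polynomial in $e^{2\pi i\tau/m}$ with $p(0)\in P$, so $p(\tau)\in P$ when $\operatorname{Im}\tau$ is large. Then $(\tilde\varphi,p)$ lifts an arc of $V_1$ which represents $q$.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $\mcA\to V$ be a polarized abelian scheme and $\Lambda$ the first homology of a fiber. Let $\pi_1(\mcA)=\Lambda\rtimes\pi_1(V)$ act on $\Lambda_\mbQ$ by affine maps. If $\gamma\in\pi_1(\mcA)$ has a fixed point in $\Lambda_\mbQ$ and has peripheral image in $\pi_1(V)$, then $\gamma$ is peripheral.
\end{lemma}

\begin{proof}
The universal cover of $\mcA$ is $\Lambda_\mbR\times\tilde V$. Let $x$ be the fixed point, and $\tilde\varphi$ a lifted arc for the image of $\gamma$. The map $\tau\mapsto(x,\tilde\varphi(\tau))$ is equivariant for $\gamma$. It descends to a lift of $\varphi$ to a torsion subscheme $\mcA[m]$. As $\mcA[m]$ is finite \'etale over $V$, this lift is an arc.
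\end{proof}

\begin{lemma}\label{lem:toric}
Let $1\to M\to G\to\pi_1(V)\to1$ be an extension with class $e$, where $M$ is free abelian of finite rank. Let $p:V'\to V$ be a finite \'etale Galois cover such that $\pi_1(V')$ acts trivially on $M$. Assume that the image of $e$ in $H^2(V',\mbQ)$ under every homomorphism $M\to\mbZ$ is algebraic. Then $G$ is the fundamental group of a smooth quasi-projective variety in which every element with peripheral image in $\pi_1(V)$ is peripheral.
\end{lemma}

\begin{proof}
The torus $M\otimes\mbC^*$ over $V'$ descends to a family of algebraic tori $\mbT\to V$. By hypothesis there is an algebraic $p^*\mbT$-torsor $P'$ on $V'$ with Chern class $m\,p^*e\in H^2(V',M)$, for some $m\geq1$. Push its Weil restriction forward along the trace $p_*p^*\mbT\to\mbT$. This gives an algebraic $\mbT$-torsor $P\to V$ with Chern class $m'e$, where $m'=m\deg p$.

Hence $\pi_1(P)$ is the extension with class $m'e$, and multiplication by $m'$ on $M$ embeds $G$ in $\pi_1(P)$ with finite index. By Lemma \ref{lem:peripheral}(2) it is enough to prove the assertion on peripheral elements for $P$.

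Let $\varphi$ be an arc of $V$ representing $\gamma$. The torsor $P'$ has a meromorphic section over the pullback of $V'$ by $\varphi$. Its trace is an arc of $P$ over $\varphi$, so one lift $\tilde\gamma$ of $\gamma$ is peripheral. Any other lift is $x\tilde\gamma$ with $x\in M$. Since $\gamma$ has finite order on $M$, we can write $x=x_0+(1-\gamma)y$ with $x_0,y\in M_\mbQ$ and $\gamma x_0=x_0$. The function $s(\tau)=\tau x_0+y$ satisfies $s(\tau+1)=\gamma s(\tau)+x$. Therefore $\exp(2\pi is)$ is a meromorphic section of $\varphi^*\mbT$. Multiplying our arc by it gives an arc representing $x\tilde\gamma$.
\end{proof}

\section{Splittings and polarizations}

In this section we prove two lemmas which allow us to replace the Albanese tori of a K\"ahler fibration by an abelian scheme. The first one will supply the fixed points required in Lemma \ref{lem:abelian}.

\begin{lemma}\label{lem:splitting}
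Let $h:\ol Z\to\ol B$ be a fibration of compact K\"ahler manifolds of relative dimension $d$, smooth over a Zariski open set $B'$. Put $Z^+=h^{-1}(B')$, and let $\Lambda_\mbQ$ be the local system of the groups $H_1(F,\mbQ)$ of its fibers $F$. Let $\xi\in H^{2d}(\ol Z,\mbQ)$ satisfy $\int_F\xi=1$. Then there is a class $u\in H^1(Z^+,h^*\Lambda_\mbQ)$ such that
\begin{enumerate}
\item $u|_F$ is the identity of $H_1(F,\mbQ)$,
\item $h_*(u\cup\xi)=0$ in $H^1(B',\Lambda_\mbQ)$, and
\item $\varphi^*u=0$ for every arc $\varphi$ of $Z^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $d\geq1$. The map $x\mapsto h_*(x\cup\xi)$ is a left inverse of $h^*$ on cohomology with coefficients in $\Lambda_\mbQ$. So the differential $d_2$ of the Leray spectral sequence with target $H^2(B',\Lambda_\mbQ)$ vanishes, and there is a class $u$ satisfying (1). Subtracting $h^*h_*(u\cup\xi)$ gives (2).

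Let $\varphi$ be an arc. Let $Y$ be a resolution of the closure of $Z^+\times_{B'}\mbD^*$ in $\ol Z\times\mbD$, which is an isomorphism over $\mbD^*$. After shrinking $\mbD$, the manifold $Y$ has a K\"ahler class $\omega$. The map $g:Y\to\mbD$ is proper with connected fibers, and $\varphi$ defines a section $\sigma$ of $g$. Let $Y_0$ be the central fiber, with components $Y_i$.

The space $H^1(\mbD^*,\Lambda_\mbQ)$ consists of the coinvariants of the local monodromy, so it is dual to the space of invariant linear forms $\ell$ on $\Lambda_\mbQ$. Fix such a form, and put $\alpha=\ell(u)\in H^1(Y\setminus Y_0,\mbQ)$. We have to show that $\sigma^*\alpha=0$.

The residues of $\alpha$ form a divisor $E=\sum r_iY_i$ whose class in $H^2(Y,\mbQ)$ is zero. The numbers $Y_i\cdot Y_j\cdot\omega^{d-1}$ with $i\neq j$ are non-negative, and positive when $Y_i$ meets $Y_j$. So by Zariski's lemma $E=bY_0$ for some $b\in\mbQ$. It follows that
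\[
\alpha=\bar\alpha|_{Y\setminus Y_0}+b\,g^*\theta,
\]
where $\bar\alpha\in H^1(Y,\mbQ)$ and $\theta$ is the standard generator of $H^1(\mbD^*,\mbQ)$. Now $g_*(\bar\alpha\cup\xi)$ lies in $H^1(\mbD,\mbQ)=0$. Hence (2) gives $0=g_*(\alpha\cup\xi)=b\theta$, and $b=0$. Therefore $\sigma^*\alpha$ extends over $\mbD$, so it vanishes.
\end{proof}

The deformation of a K\"ahler family of tori to a polarized one is an idea of \cite{CCE14, Cla18}. We need the following elementary form of it.

\begin{lemma}\label{lem:polarize}
Let a group $Q$ act on a complex manifold $\tilde B$ and on a lattice $\Lambda$. Suppose that $\Lambda$ carries a $Q$-equivariant variation over $\tilde B$ which is polarized by a $Q$-invariant real form $\psi$. Then $\Lambda$ also carries a $Q$-equivariant variation which is polarized by a $Q$-invariant rational form.
\end{lemma}

\begin{proof}
The invariant alternating forms make up a rational subspace. So we can choose a rational invariant form $\psi'$ close to $\psi$. Write $\psi'(x,y)=\psi(ax,y)$. Then $a$ is close to the identity, commutes with $Q$, and is self-adjoint for $\psi$. The same is true of its square root $s$ given by the binomial series, and $\psi'(x,y)=\psi(sx,sy)$. If $J_b$ are the complex structures of the given variation, then the $s^{-1}J_bs$ form an equivariant variation polarized by $\psi'$.
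\end{proof}

\section{Fibers of the algebraic reduction}

The goal of this section is to determine the fundamental groups of the open fibers of the two maps in Theorem \ref{thm:kahler-facts}(2). We start with a known projectivity criterion, see \cite{CH24}.

\begin{lemma}\label{lem:ample}
Let $q:X\to Z$ be a fibration of compact K\"ahler manifolds whose smooth fibers have no non-zero holomorphic $1$-forms or $2$-forms. Then some line bundle on $X$ is ample on every smooth fiber.
\end{lemma}

\begin{proof}
Let $r$ be the relative dimension. Over the smooth locus of $q$, a holomorphic $2$-form $\sigma$ on $X$ is the pullback of a form $\tau$. The form $\tau$ extends to $Z$, since it is a constant multiple of the closed $(2,0)$-current $q_*(\sigma\wedge\omega^r)$, where $\omega$ is a K\"ahler form.

So a rational class close to $[\omega]$ can be written as $w=\omega'+q^*(\tau+\bar\tau)$ with $\omega'$ K\"ahler. Let $v>0$ be the degree of $w^r$ on a fiber. Then
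\[
q_*(w^{r+1})=q_*(\omega'^{\,r+1})+(r+1)v(\tau+\bar\tau).
\]
Hence $w-\frac{1}{(r+1)v}q^*q_*(w^{r+1})$ is a rational class of type $(1,1)$. It agrees with $\omega'$ on the fibers.
\end{proof}

\begin{lemma}\label{lem:pure-fibers}
Let $Z\to B$ be an algebraic reduction of a compact K\"ahler manifold whose general fibers are not uniruled and have dimension $d\leq3$. Let $Z^0\subseteq Z$ be Zariski open and non-empty.
\begin{enumerate}
\item For a very general fiber $F$, the manifold $F^0=F\cap Z^0$ is pure.
\item If $d=3$ and $B$ is a point, then every sufficiently small $Z^0$ has a finite \'etale cover which is the complement of a subset of codimension at least $2$ in a torus.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z\setminus Z^0$ is a divisor. Let $D$ be its restriction to $F$. By Theorem \ref{thm:kahler-facts}(1) we have $\kappa(F)\leq\kappa(K_F+D)\leq0$. So the variety $Y$ given by Theorem \ref{thm:kahler-facts}(3) satisfies $K_Y\sim_\mbQ0$. Let $Y'\to Y$ be the cover of Theorem \ref{thm:kahler-facts}(4). If $Y'$ were of the second kind, then $F$ would have no $1$-forms or $2$-forms, and Lemma \ref{lem:ample} would contradict Theorem \ref{thm:kahler-facts}(1). Thus $Y'=T\times S$.

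Let $\tilde F$ be a common resolution of $F$ and $Y$. Let $\tilde D$ be the pullback of $D$, and $D_Y$ its pushforward to $Y$. Since $Y$ is terminal, $K_{\tilde F}$ is $\mbQ$-linearly equivalent to an effective divisor $E$ which contains all divisors that are exceptional over $Y$. The pullback of $D_Y$ is supported in $E+\tilde D$, and $\kappa(E+\tilde D)=\kappa(K_F+D)=0$. So the pullback $D'$ of $D_Y$ to $T\times S$ has Iitaka dimension $0$.

As $H^1(S,\mcO_S)=0$, the line bundle $\mcO(D')$ is an exterior product. It has only one section up to scalars, so $D'=D_T\times S+T\times C$, where $D_T$ and $C$ are effective of Iitaka dimension $0$. A non-zero effective divisor on a torus has positive Iitaka dimension, so $D_T=0$.

If the intersection form on the components of $C$ were not negative definite, some non-zero effective combination of them would have non-negative square. It would move by Riemann--Roch. So $C$ contracts to Du Val points, and $S\setminus C$ is pure by Theorem \ref{thm:kahler-facts}(5). Hence $Y'\setminus D'$ is pure.

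After removing a subset of codimension at least $2$, the manifold $Y'\setminus D'$ is a finite \'etale cover of a Zariski open subset of $F^0$. This proves (1).

In (2) we have $a(Y')=0$. So $Y'$ is not the product of an elliptic curve and a K3 surface. It is therefore a torus of algebraic dimension $0$, and such a torus contains no divisors.
\end{proof}

The almost homogeneity in the next proof goes back to Fujiki \cite{Fuj83}. We include the argument because the boundary has to be preserved.

\begin{lemma}\label{lem:rc-fibers}
Let $q:X\to Z$ be a fibration of compact K\"ahler manifolds with rationally connected general fiber $R$, and assume that $a(X)=a(Z)$. Let $D\subseteq X$ be a divisor and $W=R\setminus D$. Then $\pi_1(W)$ is virtually abelian, and every finite \'etale cover of $W$ is unirational.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ample} there are a line bundle $L$ on $X$ and a Zariski open set $Z^0$ over which the following hold: $q$ is smooth, $D$ is flat, $L$ is relatively very ample, and $q_*L$ is locally free, of rank $n+1$ say. Let $P\to Z^0$ be its frame bundle. It is Zariski open in a compact space, since $q_*L$ is coherent on $Z$.

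A frame over $q(x)$ embeds the triple $(R,D\cap R,x)$ in $\mbP^n$. This defines a $\GL_{n+1}$-equivariant map
\[
X\times_ZP\longrightarrow\Hilb(\mbP^n)\times\Hilb(\mbP^n)\times\mbP^n,
\]
which extends meromorphically by flattening. The closure $Y$ of its image is an irreducible projective variety.

By Rosenlicht's theorem, finitely many invariant rational functions separate the orbits on a dense open subset of $Y$. They give meromorphic functions on $X$, and these are constant on $R$ because $a(X)=a(Z)$. It follows that the identity component $H$ of the stabilizer of $(R,D\cap R)$ in $\GL_{n+1}$ has a dense orbit in $W$.

An orbit map $H\to W$ is then dominant, so the image of the abelian group $\pi_1(H)$ has finite index in $\pi_1(W)$. A finite \'etale cover of $W$ is dominated by a finite \'etale cover of $H$. The latter is a connected linear algebraic group, hence a rational variety.
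\end{proof}

\part{Quasi-projectivity of the fundamental group}

\section{Reduction step}

In this section we reduce realizability to the algebraicity of finitely many cohomology classes. We work in the following setting, here and in Section \ref{sec:classes}.

\begin{assumption}\label{asmp}
Let $X\to Z\to B$ be fibrations of compact K\"ahler manifolds with $B$ projective. Assume that they restrict to topological fiber bundles $U\to Z^0\to B^0$ between Zariski open subsets, with connected fibers $W$ and $F^0$ respectively, such that
\begin{enumerate}
\item $B^0$ is good,
\item a very general fiber $F^0$ is pure, and
\item a general fiber $W$ has virtually abelian fundamental group, and all of its finite \'etale covers are unirational.
\end{enumerate}
\end{assumption}

Put $G=\pi_1(U)$. Let $M_0\subseteq N_0$ be the kernels of the maps from $G$ onto $\pi_1(Z^0)$ and $\pi_1(B^0)$. For a normal subgroup $G'\subseteq G$ of finite index we put
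\begin{gather*}
\Gamma=G/G',\qquad M=G'\cap M_0,\qquad N=G'\cap N_0,\qquad\Lambda=N/M,\\
A=G/M,\qquad A'=G'/M,\qquad Q=G/N,\qquad Q'=G'/N.
\end{gather*}
Let $U'\to Z'\to B'$ be the finite \'etale covers of $U\to Z^0\to B^0$ with fundamental groups $G'$, $A'$ and $Q'$. The group $\Gamma$ acts on them. Choose compactifications which form fibrations of compact K\"ahler manifolds
\[
\ol U\xrightarrow{\ q\ }\ol Z\xrightarrow{\ h\ }\ol B
\]
with $\ol B$ projective, and put $Z^+=h^{-1}(B')$.

\begin{lemma}\label{lem:setup}
If $G'$ is small enough, then after shrinking $B^0$ the following hold.
\begin{enumerate}
\item $M$ and $\Lambda$ are free abelian of finite rank. The group $G'$ acts trivially on $M$, and it acts on $\Lambda$ either trivially or through an infinite group.
\item $Z^+\to B'$ is smooth, its fibers have fundamental group $\Lambda$, and $\pi_1(Z^+)=A'$.
\item For $\mu\in\Hom(M,\mbZ)$, let $e_\mu\in H^2(A',\mbQ)$ be the image under $\mu$ of the class of the central extension $G'$. Then the image of $e_\mu$ in $H^2(Z^+,\mbQ)$ is the restriction of a rational $(1,1)$-class $c_\mu$ on $\ol Z$.
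\end{enumerate}
\end{lemma}

\begin{proof}
Since $B^0$ is aspherical, $N_0$ is the fundamental group of a fiber of $U\to B^0$, and $N_0/M_0=\pi_1(F^0)$. In particular these groups do not change when $B^0$ is replaced by a smaller good open set.

Both $M_0$ and $N_0/M_0$ are finitely generated and virtually abelian, so $N_0$ is virtually polycyclic. By Malcev's theorem all subgroups of $N_0$ are closed in its profinite topology. So $N_0$ has a characteristic subgroup $N_1$ of finite index such that $N_1\cap M_0$ and $N_1/(N_1\cap M_0)$ are free abelian. As $B^0$ is good, there is a $G'$ with $G'\cap N_0=N_1$. For this $G'$, and for every smaller one, $M$ and $\Lambda$ are free abelian.

Let $R'$ be a general fiber of $q$ and $W'=R'\cap U'$. Then $\pi_1(W')$ surjects onto $M$, so $\Hom(M,\mbZ)\subseteq H^1(W',\mbZ)$. Since $R'$ is unirational, the residue map embeds $H^1(W',\mbZ)$ in the group of divisors supported on $R'\setminus W'$. The monodromy permutes a basis of this group. So $G'$ acts on $M$ through a finite group, and (1) holds after shrinking $G'$.

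Shrink $B^0$ so that $h$ is smooth over $B'$. A very general fiber of $Z'\to B'$ is pure and has the torsion free fundamental group $\Lambda$. So its compactification has the same group, and (2) follows from the homotopy exact sequences.

For (3), the residues of the invariant class $\mu\in H^1(W',\mbZ)$ define a divisor $D_\mu$ on $\ol U$ which is supported outside $U'$. Its restriction to $R'$ is cohomologically trivial, hence principal. Let $L$ be the line bundle $(q_*\mcO(D_\mu))^{**}$. Over a Zariski open set $Z''\subseteq Z'$, the canonical meromorphic section of $\mcO(D_\mu)$ maps $U'$ to the $\mbC^*$-bundle of $L$, and on the fibers this map has class $\mu$. So over $Z''$ the transgression of $\mu$ is $\pm c_1(L)$.

On the other hand, by comparison with the Hochschild--Serre spectral sequence, the transgression of $\mu$ is the image of $\pm e_\mu$. Therefore on $Z^+$ the classes $e_\mu$ and $\pm c_1(L)$ differ by a combination of divisors in $\ol Z\setminus Z''$.
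\end{proof}

From now on we fix $G'$ and $B^0$ as in Lemma \ref{lem:setup}. Let $\tilde B$ be the universal cover of $B^0$. The fibers of $h$ define a variation on $\Lambda$ over $\tilde B$, which we call the \emph{geometric} one. It is $Q$-equivariant, because $\Gamma$ acts by bimeromorphic maps between the fibers. A K\"ahler class on $\ol Z$ gives it a $Q'$-invariant real polarization, and averaging gives a $Q$-invariant one.

A \emph{splitting} is a class $u\in H^1(A',\Lambda_\mbQ)=H^1(Z^+,h^*\Lambda_\mbQ)$ whose restriction to $\Lambda$ is the inclusion. It is \emph{admissible} if it vanishes on all arcs of $Z^+$. By Lemma \ref{lem:splitting}, the admissible splittings form a non-empty affine space over $\mbQ$. By Lemma \ref{lem:peripheral}(3) it is enough to test arcs of $Z'$, so this space is stable under $\Gamma$.

Given a splitting $u$, the Leray--Hirsch argument shows that every $e\in H^2(A',\mbQ)$ has a unique expression
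\begin{equation}\label{eqn:components}
e=e^0+\langle e^1,u\rangle+\langle e^2,u\cup u\rangle,\qquad e^i\in H^{2-i}(B',\textstyle\bigwedge^i\Lambda_\mbQ^\vee).
\end{equation}
The component $e^2$ does not depend on $u$. If $e^2=0$, then $e^1$ does not depend on $u$ either, and $e^0$ is an affine function of $u$.

Let $\mcA'\to B'$ be an abelian scheme with local system $\Lambda$. Its zero section defines a class $u_0\in H^1(\mcA',\Lambda_\mbQ)$, which is the identity on the fibers and vanishes on the zero section. We regard the $e^i$ as classes in $H^2(\mcA',\mbQ)$ by using $u_0$ in place of $u$ in the three terms of \eqref{eqn:components}.

\begin{proposition}\label{pro:criterion}
Suppose that $\Lambda$ carries a $Q$-equivariant variation over $\tilde B$, not necessarily the geometric one, with a $Q$-invariant rational polarization. Let $\mcA'\to B'$ be the corresponding abelian scheme. Suppose also that there is a $\Gamma$-invariant admissible splitting $u$ for which all the classes $e^i_\mu$ are algebraic on $\mcA'$. Then $U$ is realizable.
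\end{proposition}

\begin{proof}
We realize the groups $Q$, $A$ and $G$ in turn. Let $\gamma\in G$ be peripheral.

\textbf{Step 1:} Lemma \ref{lem:finite} gives $V_1\to B^0$ with $\pi_1(V_1)=Q$, in which the image of $\gamma$ is peripheral. The given variation descends to $V_1$. By Theorem \ref{thm:hodge-facts}(2) it defines a polarized abelian scheme $\mcA\to V_1$.

\textbf{Step 2:} Since $H^1(A',\Lambda_\mbQ)^\Gamma=H^1(A,\Lambda_\mbQ)$, the class $u$ comes from a cocycle $u:A\to\Lambda_\mbQ$. As $A$ is finitely generated, some multiple $mu$ takes values in $\Lambda$. The map $a\mapsto(mu(a),\bar a)$ embeds $A$ with finite index in $\Lambda\rtimes Q=\pi_1(\mcA)$. Let $V_2\to\mcA$ be the corresponding cover.

A positive power of $\gamma$ is peripheral in $G'$. By admissibility, this power has a fixed point for the affine action on $\Lambda_\mbQ$. The barycenter of the $\gamma$-orbit of that point is fixed by $\gamma$. By Lemmas \ref{lem:abelian} and \ref{lem:peripheral}(2), the image of $\gamma$ in $\pi_1(V_2)=A$ is peripheral.

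\textbf{Step 3:} The cover of $V_2$ with group $A'$ maps algebraically to $\mcA'$, and on it $e_\mu$ is the pullback of $\sum_i m^{-i}e^i_\mu$. This class is algebraic. So Lemma \ref{lem:toric} applies to the extension $G$ of $A$ by $M$, and gives a variety with fundamental group $G$ in which $\gamma$ is peripheral.

None of these constructions depends on $\gamma$, so $U$ is realizable.
\end{proof}

\begin{corollary}\label{cor:M=0}
If $M=0$, then $U$ is realizable.
\end{corollary}

\begin{proof}
There are no classes $e_\mu$ to consider. Take the variation given by Lemma \ref{lem:polarize}, and average an admissible splitting over $\Gamma$.
\end{proof}

\section{Algebraicity of the extension classes}\label{sec:classes}

In this section we verify the hypothesis of Proposition \ref{pro:criterion} in two situations where $M$ may be non-zero. We keep the notation of the previous section, and write $d$ for the relative dimension of $h$.

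\subsection{Case of a polarizable variation}

\begin{proposition}\label{pro:polarizable}
Assume that $h$ is an algebraic reduction, and that the geometric variation has a $Q'$-invariant rational polarization. Assume further that either $\Lambda=0$, or the fibers of $Z^+\to B'$ are bimeromorphic to tori. Then $U$ is realizable.
\end{proposition}

\begin{proof}
By averaging we make the polarization $Q$-invariant. Let $\mcA'\to B'$ be the abelian scheme of the geometric variation.

\begin{claim}\label{clm:picard}
For every $\mu$ we have $e^2_\mu=0$, and $e^1_\mu$ is algebraic on $\mcA'$.
\end{claim}

We first finish the proof using the claim. It remains to choose $u$ so that the classes $e^0_\mu$ are algebraic. Let $\mu_1,\ldots,\mu_k$ be a basis of $\Hom(M,\mbZ)$, and consider the map
\[
H^{2d}(\ol Z,\mbQ)\longrightarrow\mbQ\oplus\big(H^2(\ol B,\mbQ)/\NS(\ol B)_\mbQ\big)^{\oplus k},\qquad
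\xi\longmapsto\big(h_*\xi,\ (h_*(c_{\mu_j}\cup\xi))_j\big).
\]
After Tate twists this is a morphism of Hodge structures of weight $0$. The target is polarizable, so the image is semisimple. The image surjects onto $\mbQ$, so it contains a Hodge class with first coordinate $1$. The second summand of the target has no non-zero Hodge classes. Hence there is a rational class $\xi$ of degree $1$ on the fibers such that all the classes $h_*(c_\mu\cup\xi)$ are algebraic.

Let $u$ be the splitting attached to $\xi$ by Lemma \ref{lem:splitting}. We have $e^2_\mu=0$ and $h_*(u\cup\xi)=0$. So \eqref{eqn:components} and the projection formula give
\[
e^0_\mu=h_*(c_\mu\cup\xi)|_{B'},
\]
which is algebraic. Thus the admissible splittings for which all $e^0_\mu$ are algebraic form a non-empty affine space. This space is $\Gamma$-stable, because $\mu\mapsto e_\mu$ is equivariant and $\Gamma$ acts algebraically on $B'$. So it has a fixed point, and Proposition \ref{pro:criterion} applies.
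\end{proof}

\begin{proof}[Proof of Claim \ref{clm:picard}]
We may assume that $\Lambda\neq0$. Both assertions can be checked after shrinking $B'$, which we do freely.

By Theorem \ref{thm:kahler-facts}(6), $\ol Z$ is bimeromorphic over $\ol B$ to a normal space $\ol Y$ of class $\mcC$ whose part $Y$ over $B'$ is an analytic torsor under $\mcA'$. A positive multiple $mc_\mu$ is the Chern class of a line bundle on $\ol Z$. Its transform is a coherent sheaf $L$ on $\ol Y$ which is invertible on $Y$, with Chern class $me_\mu$.

We first check that the action $\rho:Y\times_{B'}\mcA'\to Y$ is meromorphic for the algebraic structure of $\mcA'$. The graphs of the translations identify $\mcA'$ with a Zariski open subset of a component $\ol\mcA$ of the relative Douady space of $\ol Y\times_{\ol B}\ol Y$. The action, the group law and the zero section all extend meromorphically to $\ol\mcA$. The fibers of $\mcA'$ and the base $\ol B$ are projective, so two general points of $\ol\mcA$ are joined by a chain of curves through the closure of the zero section. By Theorem \ref{thm:kahler-facts}(7), $\ol\mcA$ is compact and Moishezon.

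After shrinking $B'$, this compactification therefore defines the structure of an abelian scheme on $\mcA'$. It is the given one by Theorem \ref{thm:hodge-facts}(2). So we may replace $\ol\mcA$ by a projective compactification of $\mcA'$ over $\ol B$.

Now consider the holomorphic map
\[
\phi:Y\longrightarrow\Pic(\mcA'/B'),\qquad y\longmapsto\rho(y,\cdot)^*L .
\]
We show that it extends meromorphically to $\ol Y$. The sheaf $\rho^*L$ extends coherently to $\ol Y\times_{\ol B}\ol\mcA$. Twist it by a sufficiently ample line bundle $\Theta$ from $\ol\mcA$. Its direct image on $\ol Y$ is then coherent of positive rank, so the associated linear systems form a compact space which is generically a projective bundle over $\ol Y$. By flattening, this space maps meromorphically to the Hilbert scheme of $\ol\mcA$. The composite with the algebraic map from relative divisors to $\Pic(\mcA'/B')$ is the pullback of $\phi\otimes\Theta$. So $\phi$ is meromorphic.

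Since $h$ is an algebraic reduction, $\phi$ is constant on the fibers and comes from an algebraic section of $\Pic(\mcA'/B')$. Constancy means that $L$ is translation invariant on the fibers, so $e^2_\mu=0$. The section gives an algebraic line bundle $L_0$ on $\mcA'$ which is trivial on the zero section. By the seesaw principle,
\[
\rho^*L\cong p_1^*L\otimes p_2^*L_0 .
\]
We also have $\rho^*u=p_1^*u+p_2^*u_0$, since both sides agree on the fibers of $p_1$ and on its zero section. So \eqref{eqn:components} gives $p_2^*c_1(L_0)=m\,p_2^*\langle e^1_\mu,u_0\rangle$. Finally $p_2^*$ is injective, by the Leray--Hirsch argument applied to $p_1^*u$. Hence $e^1_\mu$ is algebraic.
\end{proof}

\subsection{Case of trivial monodromy}

In this case we have to change the complex structure of the fiber. The following lemma does this for a simple torus.

\begin{lemma}\label{lem:linear-algebra}
Let $H=H_1(T,\mbQ)$, where $T$ is a simple non-algebraic torus of dimension $g\in\{2,3\}$. Let a finite group $\Gamma$ act on the Hodge structure $H$, and let $\mcN\subseteq\bigwedge^2H^\vee$ be a $\Gamma$-stable space of rational $(1,1)$-forms. If $g=3$, assume that $\dim\mcN\leq1$. Then $H_\mbR$ has a $\Gamma$-invariant complex structure which admits a rational polarization, and for which $\mcN$ is of type $(1,1)$.
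\end{lemma}

\begin{proof}
Since $T$ is simple, every non-zero element of $\mcN$ is non-degenerate.

\textbf{Case I:} $g=2$. The intersection form on $\bigwedge^2H^\vee$ has signature $(3,3)$. A rational $(1,1)$-form of positive square is a polarization up to sign, and one of square zero is degenerate. So $\mcN$ is negative definite.

Let $\sigma$ span $H^{2,0}(T)$, and let $\omega$ be a $\Gamma$-invariant K\"ahler class. The group $\Gamma$ fixes $\sigma$. Otherwise all invariant classes would be of type $(1,1)$, and a rational invariant class close to $\omega$ would be a polarization. Let $\omega'$ be the orthogonal projection of $\omega$ to $\mcN_\mbR^\perp$. Then $\operatorname{Re}\sigma$, $\operatorname{Im}\sigma$ and $\omega'$ span a positive definite $3$-space of invariant classes orthogonal to $\mcN$.

The invariant classes orthogonal to $\mcN$ form a rational subspace. So it contains pairwise orthogonal rational classes $x,y,z$ of positive square. Put $\sigma'=x+i\sqrt{x^2/y^2}\,y$. Then $\sigma'^2=0$ and $\sigma'\bar\sigma'>0$, so $\sigma'$ spans the space of $(2,0)$-forms of a unique complex structure on $H_\mbR$. This structure is $\Gamma$-invariant. Both $\mcN$ and $z$ are orthogonal to $\sigma'$, hence of type $(1,1)$, and $\pm z$ is a polarization.

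\textbf{Case II:} $g=3$. The endomorphisms of $H$ form a division algebra whose dimension divides $6$, so they form a field. Hence $\Gamma$ acts through the powers of a root of unity $\zeta$, and $K=\mbQ(\zeta)$ has degree $1$, $2$ or $6$. Degree $6$ is impossible, since $T$ would have complex multiplication by a CM field and would be algebraic. Let $\psi$ span $\mcN$; we allow $\psi=0$.

If $K=\mbQ$, take a rational complex structure which preserves $\psi$; one exists, as we see from a symplectic basis. Such a structure is polarizable.

If $K$ is imaginary quadratic, take the complex structure given by $K\otimes\mbR\cong\mbC$. It is polarizable, since the torus is isogenous to a power of an elliptic curve. We have $\psi(\zeta x,\zeta y)=\pm\psi(x,y)$. With the plus sign, $\psi$ is of type $(1,1)$ for this structure.

With the minus sign and $\psi\neq0$, the adjoint of $\zeta$ is $-\bar\zeta$. Comparing traces gives $\zeta=-\bar\zeta$, so $\zeta$ is self-adjoint. Its two eigenspaces in $H_\mbC$ are then orthogonal for $\psi$ and of dimension $3$. This is impossible for a non-degenerate alternating form.
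\end{proof}

\begin{proposition}\label{pro:constant}
Assume that $G'$ acts trivially on $\Lambda$, and that the fibers of $Z^+\to B'$ are bimeromorphic to tori. Assume further that either $d=2$, or $d=3$ and $\rank M\leq1$. Then $U$ is realizable.
\end{proposition}

\begin{proof}
Put $H=H_1(\ol Z,\mbQ)$. The group $\Gamma$ acts on this Hodge structure, and by Theorem \ref{thm:hodge-facts}(1), $\Lambda_\mbQ$ is a $\Gamma$-stable Hodge substructure of $H$. Every linear retraction $r:H\to\Lambda_\mbQ$ gives a splitting $u:A'\to H\to\Lambda_\mbQ$. This splitting is admissible, since peripheral elements vanish in $H$. However, $\Lambda_\mbQ$ need not have a Hodge complement, so we first pass to a semisimplification.

\textbf{Step 1:} Let $\mathbf G$ be the Hodge group of $H^*(\ol Z,\mbQ)\oplus H^*(\ol B,\mbQ)$. This is the smallest $\mbQ$-algebraic group whose real points contain the circle that defines the Hodge decomposition. It fixes rational $(p,p)$-classes and preserves Hodge substructures. It also commutes with the cup product, with $h_*$, and with the action of $\Gamma$ on $H$.

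By Mostow's theorem, $\mathbf G$ has a Levi subgroup $\mathbf L$ defined over $\mbQ$, and a real point of the unipotent radical conjugates the circle into $\mathbf L(\mbR)$. We use the conjugated circle to define \emph{new} Hodge structures on all these spaces. Their Hodge group is $\mathbf L$, so they are semisimple. The cohomology of $\ol B$ is polarizable, so the unipotent radical acts trivially on it, and its Hodge structure has not changed.

Choose $r$ to be equivariant for $\mathbf L\times\Gamma$, and let $u$ be the resulting splitting. It is $\Gamma$-invariant.

\textbf{Step 2:} For $x\in\bigwedge^j\Lambda_\mbQ^\vee$, write $r^*x\in H^j(\ol Z,\mbQ)$ for the corresponding product of classes of degree $1$. Consider the $\mathbf L$-equivariant maps
\[
\textstyle\bigwedge^{2d-i}\Lambda_\mbQ^\vee\longrightarrow H^{2-i}(\ol B,\mbQ),\qquad x\longmapsto h_*(c_\mu\cup r^*x),\qquad i=0,1,2.
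\]
Restrict them to $B'$ and insert \eqref{eqn:components}. Only the term $e^i_\mu$ contributes, because the Albanese map of a fiber has degree $1$ and $\bigwedge^j\Lambda_\mbQ^\vee=0$ for $j>2d$. By duality in the exterior algebra, $e^i_\mu$ is therefore the restriction of an $\mathbf L$-invariant tensor
\[
\bar e^{\,i}_\mu\in H^{2-i}(\ol B,\mbQ)\otimes\textstyle\bigwedge^i\Lambda_\mbQ^\vee .
\]
These tensors are of type $(1,1)$ for the new Hodge structures.

\textbf{Step 3:} For the new Hodge structure, write $\Lambda_\mbQ=\Lambda_a\oplus\Lambda_t$. Here $\Lambda_a$ is the sum of the polarizable simple substructures and $\Lambda_t$ is the sum of the others. Both are $\Gamma$-stable. Since $d\leq3$ and elliptic curves are algebraic, $\Lambda_t$ is zero or simple. There are no non-zero morphisms between $\Lambda_t$ and a polarizable Hodge structure. Hence
\[
\bar e^{\,1}_\mu\in H^1(\ol B,\mbQ)\otimes\Lambda_a^\vee,\qquad \bar e^{\,2}_\mu\in\textstyle\bigwedge^2\Lambda_a^\vee\oplus\bigwedge^2\Lambda_t^\vee .
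\]

Let $\mcN$ be the span of the second components of the $\bar e^{\,2}_\mu$. It is $\Gamma$-stable, and $\dim\mcN\leq\rank M$. If $\Lambda_t\neq0$, replace its complex structure by the one given by Lemma \ref{lem:linear-algebra}.

We obtain a $\Gamma$-invariant complex structure on $\Lambda_\mbR$ for which $T=\Lambda_\mbR/\Lambda$ is an abelian variety. By averaging, it has a $\Gamma$-invariant polarization. All the $\bar e^{\,i}_\mu$ are rational $(1,1)$-classes on the projective manifold $\ol B\times T$, so they are algebraic. Now apply Proposition \ref{pro:criterion} to the constant variation, for which $\mcA'=B'\times T$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:kill} it is enough to find a realizable Zariski open subset of $U$. So we may shrink $U$ and modify $X$. By Theorem \ref{thm:kahler-facts}(2) we may assume that $X\setminus U$ is a simple normal crossing divisor, and that the algebraic reduction factors as $X\to Z\to B$. Here the general fibers of $X\to Z$ are rationally connected, of dimension $r$ say. Those of $Z\to B$ are not uniruled, and have dimension $d$.

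We have $a(X)=a(Z)=\dim B$. Our hypotheses leave three possibilities:
\begin{enumerate}
\item[(a)] $d\leq2$;
\item[(b)] $d=3$ and $r=0$;
\item[(c)] $d=3$, $r=1$, and $B$ is a point.
\end{enumerate}

Choose a Zariski open set $Z^0$ over which $U$ is a fiber bundle. In case (c), take it as in Lemma \ref{lem:pure-fibers}(2). Choose a good $B^0$ over which $Z^0$ is a fiber bundle, and shrink $Z^0$ and $U$ accordingly. By Lemmas \ref{lem:pure-fibers} and \ref{lem:rc-fibers}, Assumption \ref{asmp} holds. Choose $G'$ as in Lemma \ref{lem:setup}. In case (c) we take it so small that $\ol Z$ is bimeromorphic to a torus. The map $h$ is an algebraic reduction, since finite covers preserve the algebraic dimension.

If $M=0$, we are done by Corollary \ref{cor:M=0}. This covers case (b).

In case (c), the fiber $W$ is $\mbP^1$ minus at most two points, because its fundamental group is virtually abelian. So $\rank M\leq1$. Also $G'=N$ acts trivially on $\Lambda$. Thus Proposition \ref{pro:constant} applies.

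Finally, suppose that we are in case (a). A very general fiber $F$ of $h$ is not uniruled, and $\kappa(F)\leq0$ by Theorem \ref{thm:kahler-facts}(1). Its fundamental group $\Lambda$ is free abelian. By the classification of curves and surfaces, either $\Lambda=0$, or $F$ is bimeromorphic to a torus. In the second case the same holds for all smooth fibers, since the degree of the Albanese map is constant. If the geometric variation has a $Q'$-invariant rational polarization, we are done by Proposition \ref{pro:polarizable}.

Assume that it has none. Then $F$ is bimeromorphic to a torus of dimension $2$. By Theorem \ref{thm:hodge-facts}(1), the monodromy invariants in $\bigwedge^2H^1(F,\mbQ)\subseteq H^2(F,\mbQ)$ form a constant Hodge substructure. If it were of type $(1,1)$, then a rational invariant form close to the real polarization would be a polarization. So there is a non-zero flat invariant class $\sigma$ of type $(2,0)$.

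Then $H^{1,0}(F)=\{\alpha:\alpha\wedge\sigma=0\}$ is invariant as well. Hence the monodromy preserves the lattice, the complex structure and the real polarization, so it is finite. By Lemma \ref{lem:setup}(1) it is trivial, and Proposition \ref{pro:constant} completes the proof.
\end{proof}

Corollary \ref{cor:M=0} has no restriction on the dimension, and we record one consequence. Unlike Theorem \ref{thm:main}, it depends on the recent preprint \cite{OAI26}, which proves that every special compact K\"ahler manifold has virtually abelian fundamental group.

\begin{corollary}
Let $f:X\to B$ be an algebraic reduction of a compact K\"ahler manifold of any dimension, and $U\subseteq X$ a non-empty Zariski open subset. If no divisor contained in $X\setminus U$ dominates $B$, then $\pi_1(U)$ is quasi-projective.
\end{corollary}

\begin{proof}
A very general fiber $F$ of an algebraic reduction is special \cite[Theorem 2.39]{Cam04a}, so $\pi_1(F)$ is virtually abelian. The set $F\setminus U$ has codimension at least $2$ in $F$, so $F\cap U$ is pure. After shrinking the base, Assumption \ref{asmp} holds with $Z=X$, and then $M=0$. We conclude by Corollary \ref{cor:M=0} and Lemma \ref{lem:kill}.
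\end{proof}

\end{document}
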